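\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\minors}{minors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
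\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Equations for the Bundle Adjustment Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bundle adjustment ideals record all algebraic relations among $m$ unknown cameras, $n$ world points and their images. Agarwal, Duff, Lieblich and Thomas determined them over generic camera arrangements. We find the exact set of arrangements over which their equations suffice. We then give explicit determinantal generators, of degree linear in $\min(m,n)$, over all arrangements of rank three cameras. The rank condition is essential: near certain matrices of rank two, every system of equations has degree doubly exponential in $\min(m,n)$.
\end{abstract}
\maketitle

\section{Introduction}

A pinhole camera is a $3\times4$ matrix $A$ of rank three. It sends a world point $q\in\PP^3$ to the image point $p\sim Aq$ in $\PP^2$, unless $q$ is the \emph{center} $\ker A$. Suppose that $m$ cameras and $n$ world points are all unknown. The closure of the graph of $(\bA,\qq)\mapsto(A_iq_j)_{i,j}$ is the \emph{image formation correspondence}
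\[
\Gamma^{m,n}_{\bA,\qq,\pp}\subset(\PP^{11})^m\times(\PP^3)^n\times(\PP^2)^{mn},
\]
and forgetting the world points gives the variety $\Gamma^{m,n}_{\bA,\pp}$. Their vanishing ideals are the two \emph{bundle adjustment ideals} treated by Agarwal, Duff, Lieblich and Thomas~\cite{ADLT}. Our results are the same for both. So throughout, $m\ge2$ and $I\subset R$ stands for either of
\[
I^{m,n}_{\bA,\qq,\pp}\subset\CC[\bA,\qq,\pp],\qquad I^{m,n}_{\bA,\pp}\subset\CC[\bA,\pp].
\]

Let $J\subset I$ be generated by the elements of $I$ that concern only one world point. By \cite[Theorems 3.2 and 5.1]{ADLT}, $J$ is generated by the classical $2$-, $3$- and $4$-focals of each point, together with the $2\times2$ minors of the matrices $(A_iq_j\ \ p_{ij})$ if $R$ contains $\qq$. The main theorem of \cite{ADLT} on these ideals, Theorem 7.3 there, states that
\begin{equation}\label{eq:old}
I=J:s^\infty ,
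\end{equation}
where $s$ is the product of all minors of $(A_1^\top\,|\cdots|\,A_m^\top)$ in the first case, and of all its $4\times4$ minors in the second. This describes $I$ only where $s\neq0$. The authors ask whether it is enough to remove the arrangements with coincident centers \cite[\S7]{ADLT}, and they ask for generators of $I$ for all $m$ and $n$ \cite[\S8.1, Problem 3]{ADLT}.

\subsection{Three Regions of Camera Space}

Our \textbf{main results} address these questions on three parts of the space of matrices $\bA$.

\begin{enumerate}
\item \emph{Where the focals suffice.} Theorem~\ref{thm:sat} lists all ideals $\fb\subset\CC[\bA]$ with $I=J:\fb^\infty$, for every $m$ and $n$. It is the optimal form of \eqref{eq:old}. The answer changes at $n=2$, $3$ and $6$.
\item \emph{All pinhole cameras.} Theorem~\ref{thm:gen} gives explicit generators for $I$ over all arrangements of rank three matrices, with no condition on the centers. The new generators are determinants indexed by bipartite graphs. They have degree less than $21\min(m,n)$, and they involve at most $3m-3$ world points and at most $3n-3$ cameras. The last two bounds are sharp.
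\item \emph{Matrices of rank two.} Theorem~\ref{thm:double} shows that once matrices of rank two are allowed, equations of degree $2^{2^{\Omega(\min(m,n))}}$ are unavoidable. For $m=n$, the least degree in which the varieties are cut out as schemes is $2^{2^{\Theta(n)}}$.
\end{enumerate}

Thus we solve Problem 3 on the whole space of pinhole cameras. We do not list generators over the rank deficient matrices that are added in passing to $(\PP^{11})^m$. By (3), any such list contains polynomials of doubly exponential degree.

\subsection{Earlier Work}

For known cameras with distinct centers, the ideals were found in \cite{AST,APT}. For unknown cameras and $n=1$, Duff, Kendrick and Thomas \cite{DKT} proved that the focals are a universal Gr\"obner basis of $I^{m,1}_{\bA,\pp}$. Other nodes of the atlas of \cite{ADLT} are studied in \cite{CDL} (known world points) and \cite{ADK} (image points alone). We know of no improvement of \eqref{eq:old} for general $n$.

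Several of our ideas come from elsewhere. Rother and Carlsson \cite{RC} observed that reconstruction is a linear problem once the cameras are known on a reference plane. We use this to bring in the work of Li \cite{Li} and of Conca, De Negri and Gorla \cite{CDG} on images of linear maps. The linear problem is that of parallel redrawings, whose combinatorics is due to Whiteley \cite{Whi}. The associated varieties are close to Martin's picture varieties. Martin found their equations in the plane, where wheels play a central role \cite{Mar03,Mar06}, and Enkosky and Martin \cite{EM} studied the components of picture spaces in higher dimension. Our lower bound uses the ideals of Mayr and Meyer \cite{MM,BS}, encoded by von Staudt constructions as in Mn\"ev's theorem \cite{Mnev,LV}. The device of turning their syzygies into generators of a prime ideal, through an algebra of Rees type, is due to McCullough and Peeva \cite{MP}.

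\subsection{Notation}

Bars denote specialized quantities, $[m]=\{1,\dots,m\}$, and $\minors(k,M)$ is the ideal of $k\times k$ minors of $M$. We work with affine cones, and $\V(\cdot)$ is an affine zero set. The ideal $I$ is the kernel of the substitution
\begin{equation}\label{eq:param}
R\to\CC[\bA,\qq,\lambda],\qquad p_{ij}\mapsto\lambda_{ij}A_iq_j .
\end{equation}
It is prime, $I\cap\CC[\bA]=0$, and $\dim\V(I)=12m+nd$, where $d=m+4$ if $R$ contains $\qq$ and $d=m+3$ otherwise.

\section{Tools}

\subsection{One World Point}

Let $n=1$ and $X=\V(I)$. Take an auxiliary $\PP^3$ with coordinates $y$. Let $\widetilde X\subset\Spec R\times\PP^3$ be defined by the $2\times2$ minors of the matrices $(A_iy\ \ p_i)$, and also of $(y\ \ q)$ if $R$ contains $q$.

On the chart $y[k]=1$, use the entries of $A_iy$ as coordinates in place of the $k$th column of $A_i$. The matrices then involve disjoint sets of variables. So on this chart $\widetilde X$ is the product of an affine space and $m$ copies of the variety of $3\times2$ matrices of rank at most one. Hence $\widetilde X$ is integral, of codimension $\kappa=2m+3$ if $R$ contains $q$ and $\kappa=2m$ otherwise. It projects onto $X$, which has codimension $\kappa-3$.

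\begin{lemma}\label{lem:CM}
The variety $X$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
We use Kempf's method of pushing forward a resolution (see \cite[Chapter 5]{Wey}). By the local description, $\cO_{\widetilde X}$ is resolved by the tensor product $\mathcal F_\bullet$ of the Eagon--Northcott complexes of our matrices. Each matrix has one column of degree one in $y$ and one of degree zero. Therefore $\mathcal F_0=\cO$, and for $1\le h\le\kappa$ the term $\mathcal F_h$ is a sum of line bundles $\cO(-k)$ with $1\le k\le h$. The only nonzero cohomology groups of these terms are $H^0(\mathcal F_0)=R$ and the free $R$-modules $H^3(\mathcal F_h)$ with $h\ge4$. The hypercohomology spectral sequence gives an exact sequence
\[
0\to H^3(\mathcal F_\kappa)\to\cdots\to H^3(\mathcal F_4)\to R\to H^0(\cO_{\widetilde X})\to0 .
\]
The kernel of the last surjection is $I$. So $R/I$ has projective dimension at most its codimension $\kappa-3$.
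\end{proof}

\subsection{Linear Cameras}

Let $L_e:V\to W_e$, for $e\in E$, be finitely many surjections of nonzero finite-dimensional vector spaces. Let $x_e$ be a vector of coordinates on $W_e$, and let $\fP\subset\CC[x]$ be the multigraded prime ideal of the set
\[
\{(\lambda_eL_ev)_{e\in E}: v\in V,\ \lambda_e\in\CC\}.
\]
For $\emptyset\ne F\subset E$, let $L_F:V\to\bigoplus_{e\in F}W_e$ be the stacked map, and let $r(F)$ be its rank. Append to $L_F$ one column for each $e\in F$, with $x_e$ in block $e$ and zeros elsewhere. Let $\ff_F$ be the ideal of minors of size $r(F)+|F|$ of the resulting matrix. Then $\ff_F\subset\fP$. Row operations show that $\ff_F$ is also generated by the coordinates of
\begin{equation}\label{eq:wedge}
\bigwedge_{e\in F}[x_e]\ \in\ \Big(\bigwedge\nolimits^{|F|}\coker L_F\Big)\otimes\CC[x].
\end{equation}
For a vector $b$ we write $b(F)=\sum_{e\in F}b_e$.

\begin{proposition}[Li; Conca, De Negri and Gorla]\label{prop:linear}
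\leavevmode
\begin{enumerate}
\item The ring $\CC[x]/\fP$ is normal and Cohen--Macaulay. Adding multihomogeneous linear forms to $\fP$ always gives a radical ideal.
\item The ideal $\fP$ is the sum of the $\ff_F$ over those $F$ that carry integers $1\le b_e<\dim W_e$, $e\in F$, with
\begin{equation}\label{eq:circuit}
b(F)=r(F),\qquad b(F')<r(F')\quad\text{for all }\emptyset\ne F'\subsetneq F .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The ideal $\fP$ is a Cartwright--Sturmfels ideal, that is, its multigraded generic initial ideal is radical \cite[\S4]{CDG}. Part (1) follows from Brion's theorem \cite{Bri}, in the form given in \cite[\S1]{CDG}, and from the fact that this class of radical ideals is closed under adding multihomogeneous linear forms \cite{CDG2}.

The generators in (2) are those of \cite[\S2.2]{Li} and \cite[\S3]{CDG}. We recall why these sets $F$ suffice. Call $b\in\mathbb N^E$ \emph{sparse} if $b(F)<r(F)$ for all $F\ne\emptyset$. The sparse vectors form a polymatroid \cite{Edm}, so the maximal ones have equal sums. By the main theorem of \cite{Li}, the maximal ones are the support of the multidegree of $\fP$. Choose generic coordinates $x_{e,0}<x_{e,1}<\cdots$ on each $W_e$. A radical generic initial ideal of a prime is determined by the multidegree \cite[\S1]{CDG}:
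\[
\operatorname{in}(\fP)=\bigcap_{b\text{ sparse}}\langle x_{e,k}:k>b_e\rangle .
\]
This ideal is generated by the monomials $\prod_{e\in F}x_{e,k_e}$, where $b$ is a minimal vector that is not sparse, $F$ is its support, and $b_e\le k_e<\dim W_e$. Such a $b$ satisfies \eqref{eq:circuit}. By Rado's theorem, the rows $0,\dots,b_e-1$ of the maps $L_e$, $e\in F$, are linearly independent. So the monomial is the leading term of a minor in $\ff_F$ that uses these rows and the rows $k_e$.
\end{proof}

\section{$J:\fb^\infty$ : The optimal saturation}

Let $Z_n\subset\CC^{12m}$ be the closed set of tuples $\bar\bA$ for which at least one of the following holds:
\begin{itemize}
\item $n\ge2$, and three of the matrices have a common nonzero kernel vector;
\item $n\ge3$, and two of the matrices have a common nonzero kernel vector;
\item $n\ge6$, and one of the matrices has rank at most one.
\end{itemize}

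\begin{theorem}\label{thm:sat}
For a nonzero ideal $\fb\subset\CC[\bA]$, we have $I=J:\fb^\infty$ if and only if $\fb$ vanishes on $Z_n$. In particular, $I=J$ if and only if $n=1$ or $(m,n)=(2,2)$.
\end{theorem}

\begin{example}
For both ideals and all $n$, the polynomial $s$ in \eqref{eq:old} can be replaced by a product of $\binom m2$ minors,
\[
\prod_{i<i'}\det\begin{pmatrix}A_i[1{:}2,:]\\ A_{i'}[1{:}2,:]\end{pmatrix}.
\]
On the other hand, saturating by the ideal of tuples in which two kernels meet nontrivially gives $I$ exactly when $n\le5$. For $n\ge6$, the proof below produces extra components of $\V(J)$ over matrices of rank one. This settles the question raised after \cite[Theorem 7.5]{ADLT}. It also shows that such matrices must be excluded in that set-theoretic statement.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
We may assume $n\ge2$. The scheme $X_n=\Spec R/J$ is the $n$-fold fiber product of $X$ over $\CC^{12m}$. It is cut out of the Cohen--Macaulay variety $X^n$ by $12m(n-1)$ equations. So all its components have dimension at least $12m+nd$, and it is Cohen--Macaulay on any open set of that dimension.

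Over the field $\CC(\bA)$, a tensor product of injective maps is injective. Applying this to \eqref{eq:param} for one point shows that $J$ and $I$ agree over $\CC(\bA)$. Hence $\V(I)$ is the only component of $X_n$ that dominates $\CC^{12m}$, and $X_n$ is generically reduced along it.

We next bound the fibers of $\widetilde X$, and thus those of $X$. For $\emptyset\ne\sigma\subset[m]$ put
\[
K_\sigma=\bigcap_{i\in\sigma}\ker\bar A_i,\qquad a=|\sigma|,\qquad k=\dim K_\sigma .
\]
Given $y$, the vector $p_i$ is arbitrary if $\bar A_iy=0$, and lies on a line otherwise. So the part of the fiber over $\bar\bA$ where no $\bar A_iy$ vanishes has dimension at most $d$. The part where exactly those with $i\in\sigma$ vanish is empty if $k=0$, and otherwise has dimension at most $d+e$, where $e=k+2a-4$. The tuples with $\dim K_\sigma=k$ have codimension $k(3a-4+k)$. The cases with $k\geq1$ and $e>0$ are as follows.
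\[
\begin{array}{c|cccc}
 & a=1,\ k=3 & a=1,\ k=4 & a=2 & a\ge3\\ \hline
e & 1 & 2 & k & k+2a-4\\
\text{codimension} & 6 & 12 & k(k+2) & k(3a-4+k)
\end{array}
\]

Let $U$ be the complement of $Z_n$. In $U$, the first two cases occur only if $n\le5$, the third only if $n=2$, and the last never. Whenever a case occurs, its codimension therefore exceeds $ne$. It follows that the preimage in $X_n$ of any proper closed subset of $U$ has dimension less than $12m+nd$. So over $U$ every component of $X_n$ dominates. There $X_n$ is irreducible, generically reduced and Cohen--Macaulay, hence integral, and $J=I$ over $U$. If $\fb$ vanishes on $Z_n$, we obtain $I\subset J:\fb^\infty\subset I:\fb^\infty=I$.

Conversely, $Z_n$ is a union of irreducible sets $Y=\{\dim K_\sigma\ge k\}$ with $(a,k)$ equal to $(3,1)$, $(2,1)$ or $(1,3)$. These have codimension $6,3,6$ and $e=3,1,1$ respectively. Thus $ne\ge\operatorname{codim}Y$ for each $Y$ that occurs in the definition of $Z_n$. Over a general point of $Y$, the part of the fiber of $\widetilde X$ with $y\in\PP(K_\sigma)$ and all $p_i\neq0$ has dimension at least $d+e$. It maps injectively to $X$. This is clear if $k=1$; if $k=3$, any other camera is injective on $K_\sigma$, so its image point determines $y$.

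Now suppose that $f\in\fb$ does not vanish on $Y$. Over $Y\setminus\V(f)$, the scheme $X_n$ has dimension at least $12m+nd$, while the irreducible variety $\V(I)$ has smaller dimension. So no power of $f$ multiplies $I$ into $J$.

Finally, $Z_n$ is empty exactly when $n=1$ or $(m,n)=(2,2)$.
\end{proof}

\section{$J+\fg$ : Generators over all pinhole cameras}

We now supply the equations that $J$ lacks when centers coincide. Regard a nonempty set $G\subset[m]\times[n]$ as the edge set of a bipartite graph without isolated vertices. Let $\sigma\subset[m]$ be its cameras, $\tau\subset[n]$ its world points, and $v=|\sigma|+|\tau|$. Call $G$ \emph{admissible} if it is connected and
\begin{equation}\label{eq:admissible}
|G|\le3v-3\le2|G|,\qquad|\tau|\le3|\sigma|-3,\qquad|\sigma|\le3|\tau|-3 .
\end{equation}
Fix $3m+1$ planes in $\PP^3$, no four through a point. Let $\mathcal H$ be a set of $4\times3$ matrices, one for each plane, whose columns span it.

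\begin{definition}\label{def:focal}
For admissible $G$ and $H\in\mathcal H$, consider the linear system
\begin{equation}\label{eq:system}
A_iHy_j+a_i+\lambda_{ij}p_{ij}=0,\qquad(i,j)\in G,
\end{equation}
in unknowns $a_i\in\CC^3$ ($i\in\sigma$), $y_j\in\CC^3$ ($j\in\tau$) and $\lambda_{ij}\in\CC$, with $y_{\min\tau}$ set to zero. Its coefficient matrix has size $3|G|\times(3v-3+|G|)$. The maximal minors of these matrices are the \emph{graph focals}. They generate an ideal $\fg\subset R$.
\end{definition}

A nonzero graph focal has degree $|G|+3|\tau|-3\le3|\sigma|+6|\tau|-6<21\min(m,n)$. Let $\fr=\prod_{i=1}^m\minors(3,A_i)$. Its zero set consists of the tuples in which some matrix is not a camera.

\begin{theorem}\label{thm:gen}
For all $m\ge2$ and $n\ge1$,
\[
I=(J+\fg):\fr^\infty .
\]
Over the arrangements of rank three cameras, $\V(I)$ is normal and Cohen--Macaulay.
\end{theorem}

The triangulation varieties $\Gamma^{m,n}_{\bar\bA,\qq,\pp}$ and $\Gamma^{m,n}_{\bar\bA,\pp}$ are defined in \cite[\S1]{ADLT} as the slices of our two varieties at $\bA=\bar\bA$. Their ideals are found in \cite[Theorem 7.1]{ADLT} when the centers are distinct. We can drop that hypothesis. Note that when centers coincide, a slice can be larger than the closure of the graph, or image, of the imaging map of $\bar\bA$.

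\begin{corollary}\label{cor:slice}
For every arrangement $\bar\bA$ of rank three cameras, specializing $J+\fg$ at $\bar\bA$ gives the vanishing ideal of the slice at $\bar\bA$.
\end{corollary}

The last two inequalities in \eqref{eq:admissible} cannot be improved by another choice of generators.

\begin{proposition}\label{prop:sharp}
Let $k\ge2$, $m\ge k$ and $n\ge3k-3$. Every set of multihomogeneous polynomials that generates $I$ up to saturation by $\fr$ contains one of degree at least $6k-6$ that involves the images of at least $3k-3$ world points. The same holds with the roles of cameras and world points exchanged.
\end{proposition}

\begin{example}
For $(m,n)=(2,3)$ the only admissible graph is $K_{2,3}$, and \eqref{eq:system} is an $18\times18$ system. If $A_1H$ is the identity and $A_2H=B$, its determinant is
\[
\pm\det\big(p_{21}\times Bp_{11}\ \big|\ p_{22}\times Bp_{12}\ \big|\ p_{23}\times Bp_{13}\big).
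\]
This is the extra generator found by computer in \cite[Example 7.2]{ADLT}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Put $D_H=\prod_i\det(A_iH)$. A center lies on at most three of our planes, so for any $m$ cameras some plane misses all centers. Hence the $D_H$ have common zero set $\V(\fr)$. It suffices to show that, after inverting one $D=D_H$, the ideal $I$ is generated by $J$ and the graph focals for $H$, and has a normal Cohen--Macaulay quotient. Since $I$ is prime and $D\notin I$, this also gives $\fg\subset I$.

\emph{Step 1: A linear model.} A change of world coordinates preserves $I$ and $J$. So we may assume that $B_i=A_iH$ is the left $3\times3$ block of $A_i$. Define new coordinates $c_i$ and $u_{ij}$ on $R_D$ by
\[
A_i=(B_i\mid-B_ic_i),\qquad p_{ij}=B_iu_{ij}.
\]
For $q_j\sim(y_j,1)$, the imaging equation becomes $u_{ij}\sim y_j-c_i$, which does not involve $B_i$.

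Let $V=V_0\oplus V_1\oplus\dots\oplus V_n$, where $V_0$ has coordinates $(c,w)=(c_1,\dots,c_m,w)$ and $V_j=\CC^3$ has coordinates $y_j$. Consider the linear maps
\[
L_0=(c,w),\qquad L_j=(y_j,w),\qquad L_{ij}=y_j-c_i ,
\]
omitting the $L_j$ if $R$ does not contain $\qq$. Give their targets the coordinates $x_0=(c,w)$, $x_j=q_j$ and $x_{ij}=u_{ij}$, and let $\fP$ be the prime of Proposition~\ref{prop:linear}. Dehomogenizing in the block $x_0$ and comparing parametrizations gives
\begin{equation}\label{eq:model}
(R/I)_D\ \cong\ \CC[B_1,\dots,B_m]_D\otimes\CC[x]/(\fP+\langle w-1\rangle).
\end{equation}
This ring is normal and Cohen--Macaulay. From now on we set $w=1$ in $x_0$. Then $I_D$ is generated by the ideals $\ff_F$.

\emph{Step 2: If $F$ contains $0$ or an index $j$, then $\ff_F\subset J_D$.} Write $F\setminus\{0\}=F_1\sqcup\dots\sqcup F_n$, where $F_j$ consists of the indices that concern the $j$th point. Put
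\[
N_j=\coker\Big(V_j\to\bigoplus_{e\in F_j}W_e\Big),\qquad \xi_j=\bigwedge_{e\in F_j}[x_e]\in\Big(\bigwedge N_j\Big)\otimes R_D .
\]
The maps $L_e$, $e\in F_j$, induce $\psi_j:V_0\to N_j$. Let $\gamma_j=\psi_j(c,1)$, and set
\[
N=\bigoplus_jN_j,\qquad\psi=\sum_j\psi_j,\qquad\gamma=\sum_j\gamma_j,\qquad\xi=\xi_1\wedge\dots\wedge\xi_n .
\]

If $0\in F$, then $\coker L_F\cong N$ with $[x_0]=-\gamma$, so \eqref{eq:wedge} is $\pm\gamma\wedge\xi$. Apply this to the set $\{0\}\cup F_j$. It shows that the coordinates of $\gamma_j\wedge\xi_j$ lie in $I_D$. They concern only one point, so they lie in $J_D$. Therefore
\begin{equation}\label{eq:gammaxi}
\gamma\wedge\xi\equiv0\pmod{J_D},
\end{equation}
whether or not $0\in F$. This settles the case $0\in F$.

If $0\notin F$, then $\coker L_F=N/\im\psi$, and \eqref{eq:wedge} is the image of $\xi$. Suppose $j\in F$. The last coordinate of $W_j$ defines a linear form $\theta$ on $N$ with $\theta(\gamma)=1$. Contraction with $\theta$ gives
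\[
\xi=\iota_\theta(\gamma\wedge\xi)+\gamma\wedge\iota_\theta\xi .
\]
The first term vanishes modulo $J_D$ by \eqref{eq:gammaxi}. The second maps to zero in the exterior algebra of $N/\im\psi$. So again $\ff_F\subset J_D$.

\emph{Step 3: The remaining sets are admissible graphs.} It remains to consider $F=G\subset[m]\times[n]$, with weights $b_e\in\{1,2\}$ satisfying \eqref{eq:circuit}. If $G$ has $v$ vertices and $h$ components, then $r(G)=3(v-h)$. Since $r$ is additive over components, \eqref{eq:circuit} forces $h=1$. Thus $|G|\le b(G)=3v-3\le2|G|$.

In particular $G$ is not a star. So deleting a vertex leaves a nonempty edge set $G'$, and $b(G')<r(G')\le3v-6$. The edges at each vertex therefore have total weight at least $4$. Summing over $\tau$ gives $4|\tau|\le3v-3$, that is, $|\tau|\le3|\sigma|-3$. Summing over $\sigma$ gives the other inequality, so $G$ is admissible.

Finally, multiply equation $(i,j)$ of \eqref{eq:system} by $B_i^{-1}$ and replace the unknown $a_i$ by $-B_i^{-1}a_i$. The coefficient matrix becomes the matrix defining $\ff_G$, without its zero columns and without the columns of $y_{\min\tau}$. Omitting the latter does not change the image of $L_G$, because $L_G$ kills simultaneous translations. Hence the graph focals of $(G,H)$ generate $\ff_G$ in $R_D$.
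\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
By Theorem~\ref{thm:gen}, $J+\fg$ and $I$ have the same specialization. Choose $H$ with $D_H(\bar\bA)\ne0$. By \eqref{eq:model}, the specialization is the dehomogenization of $\fP+\langle c-\bar cw\rangle$, which is radical by Proposition~\ref{prop:linear}(1).

Each point of our multiprojective variety represents a product of lines in affine space. The union of these products is closed, being the image of a vector bundle under a proper map, so it equals $\V(I)$. The fiber of $\V(I)$ over $\bar\bA$ is therefore exactly the affine cone over the slice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We start from a multigraph with $k$ vertices and $3k-3$ edges. For $k=2$, take three parallel edges. For $k\ge3$, take a cycle of length $k-1$ and join each of its vertices to a hub by two parallel edges. A nonempty proper set of edges spanning $k'$ vertices has at most $3k'-4$ elements. This is clear if $k'=k$. Otherwise it has at most $2(k'-1)+(k'-2)$ elements if it meets the hub, and at most $k'$ if it does not.

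Subdivide every edge. This gives a bipartite graph $G$ with parts of sizes $k$ and $3k-3$, either of which may serve as the cameras. We have $|G|=6k-6$ and $2|G|=3v-3$. Consider a nonempty $G'\subsetneq G$ with $v'$ vertices, of which $k'$ are original and $n_l$ are subdivision vertices of degree $l$. Then
\[
2|G'|-3v'=n_2-n_1-3k'\le-4 .
\]
So no proper subgraph of $G$ is admissible. By Proposition~\ref{prop:linear}(2) and Step 3, the directions $y_j-c_i$ on any $G\setminus\{e\}$ satisfy no relation. The directions on $G$ do satisfy one, because they depend on at most $3v-4<2|G|$ parameters.

Consider the point with all $A_i=(\mathrm{Id}\mid0)$, all $q_j=e_4$, general $p_{ij}$ for $(i,j)\in G$, and $p_{ij}=0$ otherwise. By \eqref{eq:model} it is not in $\V(I)$. However, it lands in $\V(I)$ if any one $p_e$, $e\in G$, is changed to zero. Indeed, choose $c$ and $y$ realizing the directions on $G\setminus\{e\}$, use the cameras $(\mathrm{Id}\mid-\varepsilon c_i)$ and the points $(\varepsilon y_j,1)$, and let $\varepsilon\to0$. Some member of the generating set is nonzero at our point, and that member must involve $p_e$ for every $e\in G$.
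\end{proof}

\section{$I$ near matrices of rank two: Doubly exponential degrees}

We now show that the saturation in Theorem~\ref{thm:gen} can be removed only at the price of enormous degrees. This is so even if one merely wants to replace $\minors(3,A_i)$ by $\minors(2,A_i)$.

\begin{theorem}\label{thm:double}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item If $\min(m,n)$ is large enough, there is a point $x\in\V(I)$, with every vector nonzero and every matrix of rank at least two, such that any subset of $I$ generating $I$ in the local ring at $x$ contains a polynomial of degree at least $2^{2^{c\min(m,n)}}$.
\item The varieties $\Gamma^{m,n}_{\bA,\qq,\pp}$ and $\Gamma^{m,n}_{\bA,\pp}$ are cut out as schemes by multihomogeneous polynomials of degree at most $2^{2^{C(m+n)}}$.
\end{enumerate}
\end{theorem}

The lower bound in (1) applies both to generators of $I$ and to scheme-theoretic equations. The reason for it is that a matrix of rank two is undefined on a whole line, and incidences between points and lines can encode polynomial equations. We will show that the extended Rees algebra of these equations is then a local slice of $\V(I)$.

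\subsection{A Prime Ideal with Large Generators}

We use the following result of Mayr and Meyer \cite{MM}, in the homogeneous form due to Bayer and Stillman \cite{BS}. For each $r\ge1$ there is a homogeneous ideal in $O(r)$ variables, generated by $O(r)$ monomials and differences of two monomials of bounded degree, with a minimal first syzygy of degree at least $2^{2^r}$. Here and below, implied constants are absolute.

Discard redundant generators and unused variables, and multiply the generators by the square of a new variable. We obtain such an ideal with minimal generators $g_\nu\in\mathbb Z[t]$ of degrees $3\le d_\nu\le\delta$, where $\delta=O(1)$. Let $\fk$ be the kernel of
\[
\CC[z,t,T]\to\CC[z^{\pm1},t],\qquad T_\nu\mapsto g_\nu(t)/z .
\]
Thus $\fk=\langle zT_\nu-g_\nu\rangle:z^\infty$. Put $\fn=\langle z,t,T\rangle$ and $\Lambda=\CC[z,t,T]_\fn$.

\begin{lemma}\label{lem:rees}
We have $\fk\subset\fn^2$. If $\fk\Lambda$ is generated by polynomials of degree at most $N$, where $N\ge2$, then $\delta N\ge2^{2^r}$.
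\end{lemma}

\begin{proof}
The ideal $\fk$ is homogeneous for two gradings. The variables $z,t_l,T_\nu$ have \emph{weights} $-1,0,1$ and \emph{internal degrees} $0,1,d_\nu$. Take a bihomogeneous element of $\fk$. If it has a linear term in $z$ or $t$, it does not involve $T$, contradicting $\fk\cap\CC[z,t]=0$. If it has a linear term $T_\nu$, it has weight one. Replacing each $zT_\mu$ by $g_\mu$ then gives a syzygy $\sum b_\mu g_\mu=0$ with $b_\nu(0)\ne0$, contradicting minimality. So $\fk\subset\fn^2$.

Internal degree minus weight is a positive grading. Hence the bihomogeneous components of local generators generate $\fk$. They have internal degree at most $\delta N$. Let $M$ be the free $\CC[t]$-module on symbols $\epsilon_\nu$ of degree $d_\nu$, modulo the Koszul syzygies $g_\mu\epsilon_\nu-g_\nu\epsilon_\mu$. Define a $\CC[t]$-linear map $\pi$ from the polynomials of weight one to $M$ by
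\[
\pi(z^{k-1}T_{\nu_1}\cdots T_{\nu_k})=g_{\nu_1}\cdots g_{\nu_{k-1}}\epsilon_{\nu_k}.
\]
It preserves internal degree and satisfies $\pi(zT_\nu f)=g_\nu\pi(f)$. It maps the weight one part $\fk_1$ of $\fk$ onto the syzygies modulo Koszul syzygies.

Over $\CC[t,zT]$, the module $\fk_1$ is generated by elements of two kinds. The first are $z^{k-1}f$, where $f$ is one of our generators and has weight $k\ge1$. The second are $T_\nu h$ with $h\in\fk$ of weight zero, and $\pi$ kills these. So the syzygies of the $g_\nu$ are generated in degrees at most $\max(2\delta,\delta N)$.
\end{proof}

\subsection{Points and Lines}

\begin{lemma}\label{lem:config}
There are $O(r)$ vectors $P(t)\in\CC[t]^4$, each with a coordinate equal to $1$, and $O(r)$ matrices $L(t)\in\CC[t]^{3\times4}$ with third row zero, all of bounded degree, with the following properties. Call $L$ and $P$ \emph{incident} if $L(0)P(0)=0$.
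\begin{enumerate}
\item Each $L(0)$ has rank two. The points $P(0)$ and lines $\ker L(0)$ in $\PP^3$ are distinct, and their incidence graph is connected. Each point lies on at least two lines, and each line contains at least three points.
\item For an incident pair, $L(t)P(t)$ is zero or equals $g_\nu(t)e_1$ for some $\nu$.
\item Let $\mathcal B\to\mathcal B'$ be a map of local $\CC$-algebras with residue field $\CC$, and let $t'$ be a tuple in the maximal ideal of $\mathcal B'$. Suppose that the $L(t')$ and $P(t')$ lift to $\hat L$ and $\hat P$ over $\mathcal B$, with $\hat L\hat P=0$ for all incident pairs. Then $t'$ lifts to a tuple $\hat t$ in $\mathcal B$ with $g_\nu(\hat t)=0$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first break the equations into additions and multiplications of quantities that are distinct at $t=0$. Take new variables $x_l,y_l,\alpha_\nu,\beta_\nu$. Substitute $t_l=x_l-y_l-1$ and write
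\[
g_\nu=(\mu_1+\mu_2+\cdots)-(\mu_1'+\mu_2'+\cdots),
\]
with boundedly many monomials $\mu_k,\mu'_k$ in $x,y$, repetitions allowed. The \emph{nodes} are $0$ and, for each $\nu$, the monomials dividing some $\mu_k$ or $\mu'_k$, the variable $\beta_\nu$, and the partial sums
\[
\alpha_\nu+\mu_1+\dots+\mu_k,\qquad\alpha_\nu+\beta_\nu+\mu'_1+\dots+\mu'_k\qquad(k\ge0).
\]
A \emph{gate} is one of the following triples $(a,b,c)$ of nodes. The multiplicative gates are the triples $(a,b,ab)$ of monomial nodes with $a,b\ne1$. The additive gates are the triples that add one monomial to pass from a partial sum to the next, the triples $(\alpha_\nu,\beta_\nu,\alpha_\nu+\beta_\nu)$, and the \emph{closing gates}
\[
\Big(\alpha_\nu+\sum\mu_k,\ \ \beta_\nu,\ \ \alpha_\nu+\beta_\nu+\sum\mu'_k\Big).
\]
A closing gate has $a+b-c=g_\nu$. Every other gate satisfies its equation $ab=c$ or $a+b=c$ identically.

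Specialize $y,\alpha,\beta$ to algebraically independent positive reals, and put $x_l=y_l+1+t_l$. Each node $a$ becomes a polynomial $a(t)$ of bounded degree. The values $a(0)$ are distinct. For monomials this is unique factorization, each chain of partial sums is increasing, and all other pairs of nodes differ in their dependence on $\alpha,\beta$.

Let $X_1,\dots,X_4$ be the coordinates of $\PP^3$. Our first line is $X_3=X_4=0$. On it we place $P_\infty=(0,1,0,0)$ and a point $P_a=(1,a(t),0,0)$ for each node $a$. To the $k$th gate we attach a complete quadrangle in the plane $X_3=kX_4$, writing $(x,y)$ for the point $(x,y,k,1)$. Its vertices, and the slopes of its six sides, are as follows.
\[
\begin{array}{c|cccc|cccccc}
 & v_1&v_2&v_3&v_4&12&13&14&23&24&34\\ \hline
+ &(0,0)&(1,0)&(1,a)&(0,-b)&0&a&\infty&\infty&b&a+b\\
\times&(-1,0)&(-a,0)&(0,a)&(0,ab)&0&a&ab&1&b&\infty
\end{array}
\]
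The matrix of a side of slope $s$ through a vertex $(x,y)$ has first row $s(X_1-xX_4)-(X_2-yX_4)$, or $X_1-xX_4$ if $s=\infty$, and second row $X_3-kX_4$. At $t=0$ no three vertices of a quadrangle are collinear, and different planes meet only in the first line. So each side is incident to exactly two vertices and to the one point $P_s$ that has its slope at $t=0$. Every $P_s$ lies on some side. This proves (1) and (2).

For (3), note that the kernel of the first two rows of $\hat L$ is free of rank two, and any two incident vectors $\hat P$ are a basis of it. Write $\hat P_1=\lambda\hat P_0+\lambda'\hat P_\infty$, and use $\lambda\hat P_0,\lambda'\hat P_\infty,e_3,e_4$ as a basis of $\mathcal B^4$. This basis lifts the standard one. After rescaling by units, each vertex has last coordinate $1$, and $\hat P_a=(1,\hat a,0,0)$, where $\hat a$ lifts $a(t')$, $\hat0=0$ and $\hat1=1$. The difference of two vertices of a quadrangle is a multiple of the $\hat P_s$ on their side.

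Let $(\xi_k,\eta_k)$ be the first two coordinates of the lift of $v_k$. For an additive gate, $\xi_1=\xi_4$, $\xi_2=\xi_3$ and $\eta_1=\eta_2$. With the unit $u=\xi_2-\xi_1$ we have
\[
\eta_3-\eta_1=\hat au,\qquad\eta_2-\eta_4=\hat bu,\qquad\eta_3-\eta_4=\hat cu,
\]
so $\hat c=\hat a+\hat b$. For a multiplicative gate, translate so that $\eta_1=\eta_2=0$ and $\xi_3=\xi_4=0$. Then $-\eta_3=\hat a\xi_1=\xi_2$ and $-\eta_4=\hat b\xi_2=\hat c\xi_1$. Since $\xi_1$ is a unit, $\hat c=\hat a\hat b$. Thus all gate equations hold in $\mathcal B$, including the closing ones, and $\hat t_l=\hat x_l-\hat y_l-1$ is the required lift.
\end{proof}

We will need one fact from linear algebra. Here a bar denotes reduction modulo $\fm$.

\begin{lemma}\label{lem:exact}
Let $(\cO,\fm)$ be a local $\CC$-algebra with residue field $\CC$. Let $A$ and $Q$ be matrices over $\cO$ such that $\ker\bar A=\im\bar Q$ and the entries of $AQ$ lie in an ideal $\fa$. If $\lambda$ and $\mu$ are constant vectors with $\lambda\bar A=0$ and $\bar Q\mu=0$, then $\lambda AQ\mu\in\fm\fa$.
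\end{lemma}

\begin{proof}
Choose columns $Q'$ of $Q$ that reduce to a basis of $\im\bar Q$, and a constant matrix $N$ with $(Q'\mid N)$ invertible. Then $Q\mu=Q'\xi+N\eta$, where $\xi,\eta$ have entries in $\fm$. The matrix $\bar AN$ is injective, so $AN$ has a left inverse. Since $AN\eta=AQ\mu-AQ'\xi$, the entries of $\eta$ lie in $\fa$. Hence $\lambda AQ\mu=(\lambda AQ')\xi+(\lambda A)N\eta\in\fm\fa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

\begin{proof}[Proof of (1)]
\emph{Step 1: The slice.} Assign two cameras to each line of Lemma~\ref{lem:config}, and two world points to each point. We require at least two further cameras. This is possible with $r=\lfloor c'\min(m,n)\rfloor$ for a constant $c'>0$. We define $\phi:\CC[\bA,\qq,\pp]\to\CC[z,t,T]$ as follows. If camera $i$ belongs to $L$ and world point $j$ belongs to $P$, put
\[
\phi(A_i)=L(t)+z\,e_3b_i,\qquad\phi(q_j)=P(t)+z\,w_j .
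\]
Here $b_i$ is a general row vector. We take $w_j=0$ for the first copy of $P$. For the second copy, $w_j$ is general among the vectors that vanish in a chosen coordinate where $P(t)$ equals $1$. Send the remaining cameras and world points to general constants, the latter with last coordinate $1$.

Call $(i,j)$ incident if it belongs to an incident pair $(L,P)$. In that case put
\[
\phi(p_{ij})=L(t)w_j+(b_i\phi(q_j))\,e_3+\begin{cases}T_\nu e_1&\text{if }L(t)P(t)=g_\nu e_1,\\0&\text{if }L(t)P(t)=0,\end{cases}
\]
so that $\phi(A_i)\phi(q_j)\equiv z\,\phi(p_{ij})$ modulo $\fk$. For all other pairs put $\phi(p_{ij})=\phi(A_i)\phi(q_j)$. By \eqref{eq:param}, $\phi(I)\subset\fk$.

Let $x=(\bar\bA,\bar\qq,\bar\pp)$ be the value of $\phi$ at the origin, with $\bar\qq$ omitted if necessary. Its matrices have rank two or three. Its image vectors are nonzero, since $\bar p_{ij}[3]=b_iP(0)\ne0$ for incident pairs. We claim that
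\begin{equation}\label{eq:slice}
\phi(I)\Lambda=\fk\Lambda .
\end{equation}
The map $\phi$ has bounded degree, and it takes generators of $I$ at $x$ to generators of $\phi(I)\Lambda$. So \eqref{eq:slice} and Lemma~\ref{lem:rees} prove (1).

Let $(\cO,\fm)$ be the local ring of $\V(I)$ at $x$. It is a domain, and $\phi$ induces maps
\[
\cO\to\Lambda/\phi(I)\Lambda\to\Lambda/\fk\Lambda .
\]
Rescale each $q_j$ so that its chosen coordinate is $1$. This does not change $\phi(q_j)$. Then $q_j\in\cO^4$ even when $R=\CC[\bA,\pp]$. Indeed, the normalization and the equations $p_{ij}\times A_iq_j=0$ for two of the general cameras form a linear system for $q_j$ of rank four at $x$, and we may apply Cramer's rule.

For incident $(i,j)$, the coordinate $p_{ij}[3]$ is a unit. So $A_iq_j=z_{ij}p_{ij}$ for some $z_{ij}\in\fm$, and $z_{ij}$ maps to $z$ in $\Lambda/\fk\Lambda$. Let $\fa\subset\cO$ be generated by these $z_{ij}$.

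\emph{Step 2: The ideal $\fa$ is generated by any one $z_{ij}$.} By Nakayama's lemma, it suffices to show that the classes $\zeta_{ij}\in\fa/\fm\fa$ of the $z_{ij}$ are all equal.

Fix a point $P$, with copies $j$ and $j'$. Let $A$ be the stack of all cameras incident to $P$, let $Q=(q_j\ \ q_{j'})$, and let $\mu=(1,-1)^\top$. Since $P$ lies on two distinct lines, Lemma~\ref{lem:exact} applies. Taking $\lambda$ to select the third row of camera $i$ gives
\[
(b_iP(0))\,(\zeta_{ij}-\zeta_{ij'})=0,
\]
so $\zeta_{ij}=\zeta_{ij'}$. For two cameras $i,i'$ incident to $P$, the row spaces of $\bar A_i$ and $\bar A_{i'}$ are planes in the three-dimensional space $P(0)^\perp$. They share a nonzero form $\ell=\lambda_i\bar A_i=\lambda_{i'}\bar A_{i'}$. Take $\lambda=(\lambda_i,-\lambda_{i'})$. As $\bar p_{ij'}-\bar p_{ij}=\bar A_iw_{j'}$, and likewise for $i'$, we get
\[
\ell(w_{j'})\,(\zeta_{ij}-\zeta_{i'j})=0 .
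\]
Now $w_{j'}$ is general in a hyperplane complementary to $P(0)$, so $\ell(w_{j'})\ne0$. Hence $\zeta_{ij}=\zeta_P$ depends only on $P$.

Next fix a line and three points $P^1,P^2,P^3$ on it. There is a relation $\sum_k\mu_kP^k(0)=0$ with all $\mu_k\ne0$. Apply Lemma~\ref{lem:exact} to a camera $A_i$ of this line, to the matrix $Q$ formed by the first copies of the three points, and to the $\lambda$ that selects the third row. We get
\[
\sum_k\mu_k\,(b_iP^k(0))\,\zeta_{P^k}=0 .
\]
The forms $b_i$ of the two cameras of the line span all linear forms on it. So this equation holds with any linear form in place of $b_i$. A form that vanishes at $P^3(0)$ but not on the whole line gives $\zeta_{P^1}=\zeta_{P^2}$. Since the configuration is connected, all the classes agree.

\emph{Step 3: A retraction.} Write $\fa=\langle\hat z\rangle$, where $\hat z$ is one of the $z_{ij}$. It maps to $z$, so it is nonzero. Apply Lemma~\ref{lem:config}(3) to the map $\cO/\fa\to\Lambda/(\fk\Lambda+\langle z\rangle)$, with one camera of each line and one copy of each point as the lifts. We obtain $\hat t_l\in\fm$ and $\hat T_\nu\in\cO$ such that
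\[
g_\nu(\hat t)=\hat z\,\hat T_\nu,\qquad\hat t_l\mapsto t_l+zh_l\ \text{ for some }h_l\in\Lambda/\fk\Lambda .
\]
Since $d_\nu\ge3$, we have $g_\nu(t+zh)\in zT_\nu+z\fn^2$ in the domain $\Lambda/\fk\Lambda$. Cancelling $z$ shows that $\hat T_\nu$ maps to $T_\nu$ modulo $\fn^2$. In particular $\hat T_\nu\in\fm$.

Because $\cO$ is a domain and $\hat z\ne0$, the substitution $(z,t,T)\mapsto(\hat z,\hat t,\hat T)$ kills $\fk$. It therefore gives the middle map in a sequence of local homomorphisms
\[
\Lambda/\phi(I)\Lambda\ \to\ \Lambda/\fk\Lambda\ \to\ \cO\ \to\ \Lambda/\phi(I)\Lambda .
\]
Both quotients of $\Lambda$ have cotangent space $\fn/\fn^2$, since $\phi(I)\subset\fk\subset\fn^2$. On this space the composite fixes $z$ and each $T_\nu$, and it changes each $t_l$ by a multiple of $z$. So the composite is surjective modulo every power of the maximal ideal. These quotients are finite-dimensional, so it is bijective on them. By Krull's intersection theorem the composite is injective. Hence the first map is injective, which is \eqref{eq:slice}.
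\end{proof}

\begin{proof}[Proof of (2)]
Mayr and Ritscher \cite{MR} proved that an ideal of dimension $\rho$ in $N$ variables, generated in degree at most $2$, has a Gr\"obner basis of degree at most $2^{N^{O(1)}2^{O(\rho)}}$ for every term order. Fix a standard affine chart of the product of projective spaces, and consider the ideal
\[
\langle A_iq_j-z_{ij}p_{ij},\ z_{ij}z'_{ij}-1\ :\ i\in[m],\ j\in[n]\rangle
\]
in $N=O(mn)$ variables. Its quotient is a localization of a polynomial ring in $11m+3n$ variables. Eliminating $z,z'$, and also $\qq$ in the case of $\Gamma^{m,n}_{\bA,\pp}$, gives the ideal of our variety on the chart. That ideal is therefore generated in degree $2^{2^{O(m+n)}}$. Multihomogenizing multiplies degrees by at most $m+n+mn$.
\end{proof}

\section{Open Problems and New Directions}

\begin{enumerate}
\item Which graph focals form a minimal generating set over the rank three cameras? Proposition~\ref{prop:sharp} concerns ideals, and its proof uses points where some image vectors vanish. Do graphs of bounded size suffice to cut out the multiprojective varieties over these cameras as schemes?
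\item The two bounds in Theorem~\ref{thm:double} match when $m$ and $n$ are comparable. What is the true growth when one is much larger than the other? Does the upper bound also hold for generators of $I$?
\item Theorem~\ref{thm:double} places no restriction on small $m$. What are the generators of $I$ for two cameras and any number of points, without saturation?
\end{enumerate}

\end{document}
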